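\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}
\newcommand{\PC}{\mathbb PCurr(F)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Patterson-Sullivan compactification]{The Patterson-Sullivan compactification of outer space is contractible only in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich and Nagnibeda compactified the outer space $CV(F_k)$ by sending each metric graph to its Patterson-Sullivan current. We prove that for every $k\ge 3$ this compactification is neither contractible nor locally connected. Every self-map homotopic to the identity fixes the boundary pointwise, and local connectivity fails at every non-ergodic boundary point. For $k=2$ we show that the compactification is a two-dimensional absolute retract.
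\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20E36, 37D35, 54C55}
\keywords{free groups, outer space, geodesic currents, Patterson-Sullivan measures}

\maketitle

\section{Introduction}

A \emph{geodesic current} on a free group $F$ of rank $k\ge 2$ is a Radon measure on the set of pairs of distinct ends of $F$ which is invariant under $F$ and under exchanging the two ends. The projective classes of nonzero currents form a compact space $\PC$ on which $Out(F)$ acts. For a closed hyperbolic surface, Bonahon~\cite{Bo} embedded the Teichm\"uller space in the corresponding space of currents. He showed that the closure of the image is Thurston's compactification, a closed ball.

Kapovich and Nagnibeda~\cite{KN} carried this construction over to the outer space $CV(F)$ of Culler and Vogtmann~\cite{CV}. The Patterson-Sullivan measures of a metric tree determine a projective current, and the main theorem of~\cite{KN} says that the resulting equivariant map $\tau:CV(F)\to\PC$ is an embedding. We write
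\[
X_k:=\overline{\tau(CV(F))},\qquad \partial X_k:=X_k-\tau(CV(F))
\]
for the \emph{Patterson-Sullivan compactification} and its boundary. The map $\tau$ has since been studied for general hyperbolic groups, see~\cite{OR}.

A comment in the arXiv source of~\cite{KN} names the dimension and the contractibility of $X_k$ as the main open questions about this space. Kapovich and Lustig~\cite{KL1} proved that for $k\ge3$ every nonempty closed invariant subset of $\PC$ contains the closure of the primitive classes, which is infinite-dimensional by a result of Martin~\cite{Ma}. So $X_k$ is infinite-dimensional for $k\ge 3$. As for contractibility, the other compactifications of outer space suggest a positive answer. The length-function compactification is contractible (see~\cite{Vo}). Bestvina and Horbez~\cite{BH} showed that it is not locally $4$-connected for $k\ge4$, but that it has a blow-up which is an absolute retract.

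Our main result is that for $X_k$ the answer is negative. Call a nonzero current, or its projective class, \emph{ergodic} if it is not a sum of two linearly independent currents.

\begin{theor}\label{A}
Let $k\ge 3$. Then:
\begin{enumerate}
\item A point of $X_k$ is fixed by all maps $X_k\to X_k$ homotopic to the identity if and only if it lies in $\partial X_k$. In particular, $X_k$ is not contractible.
\item The space $X_k$ fails to be locally connected at every non-ergodic point of $\partial X_k$. Such points are dense in $\partial X_k$.
\item The space $X_k$ is not homotopy dominated by any locally connected space, nor by any finite-dimensional metrizable space. In particular, it does not have the homotopy type of a CW-complex.
\end{enumerate}
\end{theor}

A continuous Hausdorff image of a locally connected compact space is locally connected. Hence for $k\ge3$ neither the compactification of Bestvina and Horbez nor its quotient, the length-function compactification, admits a continuous map onto $X_k$, equivariant or not.

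The restriction on the rank is necessary.

\begin{theor}\label{B}
The space $X_2$ is a two-dimensional absolute retract. It consists of a closed disc together with a sequence of discs, with diameters tending to zero, attached along the edges of the Farey tessellation.
\end{theor}

Thus each of the conditions ``$X_k$ is contractible'', ``$X_k$ is locally connected'' and ``$X_k$ is an absolute retract'' is equivalent to $k=2$. We do not decide whether $X_k$, for $k\ge3$, is locally connected at its ergodic boundary points.

Here is the idea of the proof of Theorem~\ref{A}. We construct a function $\rho$ on currents such that $\rho\circ\tau$ has a local maximum inside a maximal simplex of $CV(F)$ (Section~\ref{s:max}). We then find automorphisms which in the limit flatten a neighborhood of this maximum onto a segment of currents, parameterized by $\rho$ (Section~\ref{s:aut}). The translates of the neighborhood are thin fingers whose tips converge to one end of the segment. Every non-ergodic boundary point is approached by such fingers from two opposite directions (Section~\ref{s:app}). As in the classical example of the double comb, no homotopy can move such a point (Section~\ref{s:main}). Theorem~\ref{B} is proved in Section~\ref{s:two}.

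The use of high powers of Dehn twists in Section~\ref{s:aut} follows~\cite{Ma,KL1}. Section~\ref{s:app} uses the cut vertex argument of Whitehead~\cite{Wh}, which was applied to currents in~\cite{Ma}, and the folds of Stallings~\cite{St}. The idea of separating ergodic currents along a sequence of unfoldings is due to Coulbois and Hilion~\cite{CH} and to Namazi, Pettet and Reynolds~\cite{NPR}.

\section{Geodesic currents}

\begin{conv}
A \emph{marked graph} is a finite connected graph $\Gamma$ with no vertices of degree one, together with an isomorphism $F\to\pi_1(\Gamma)$. We write $E\Gamma$ for the set of oriented edges, $\bar\gamma$ for the inverse of a path $\gamma$, and $e\to e'$ if $ee'$ is a reduced path. The directed graph on $E\Gamma$ defined by $\to$ is the \emph{line graph} of $\Gamma$. It is strongly connected~\cite[Lemma~4.3]{KN}. A \emph{loop} is a cyclically reduced closed path.
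\end{conv}

We refer to~\cite{Ka,KL1} for the following facts. A current $\mu$ gives to each reduced path $\gamma$ in a marked graph a \emph{weight} $\la\gamma,\mu\ra$, the measure of the set of oriented lines that pass through a fixed lift of $\gamma$. The weights satisfy
\begin{equation}\label{e:kir}
\la\gamma,\mu\ra=\la\bar\gamma,\mu\ra=\sum_{\gamma e\text{ reduced}}\la\gamma e,\mu\ra .
\end{equation}
Every nonnegative solution of these equations defines a unique current, and convergence in the space $Curr(F)$ of currents is convergence of all weights. For the \emph{counting current} $\eta_g$ of an element $g\ne1$, the weight of $\gamma$ is the number of occurrences of $\gamma$ and $\bar\gamma$ in the loop representing $g$. Multiples of counting currents are dense in $Curr(F)$.

A basis of $F$ defines a marked rose, whose reduced paths are the reduced words. We write $|g|$ for word length and $\|\mu\|$ for the sum of the weights of the $k$ basis letters. The compact convex set $\{\|\mu\|=1\}$ is identified with $\PC$. (In~\cite{KN} currents need not be symmetric under exchanging the ends. Patterson-Sullivan currents are symmetric, so this does not affect $X_k$.)

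A current is \emph{carried} by a free factor $A$ if it is supported on the translates of $\partial A\times\partial A$. Equivalently, it is a limit of multiples of currents $\eta_g$ with $g\in A$. If $\zeta$ is ergodic, then every current bounded above by a multiple of $\zeta$ is itself a multiple of $\zeta$.

Let $\overline{cv}(F)$ be the cone of trees over the length-function compactification. For $T\in\overline{cv}(F)$ let $|T|>0$ be the largest translation length in $T$ of a word of length at most two. The set $\{|T|=1\}$ is compact. If $T_0$ is the Cayley tree and $\phi_n\in Out(F)$ are distinct, then $|T_0\phi_n|\to\infty$. Kapovich and Lustig~\cite{KL2} extended translation length to a continuous bihomogeneous form $\la T,\mu\ra$ on $\overline{cv}(F)\times Curr(F)$ with $\la T\phi,\mu\ra=\la T,\phi\mu\ra$. They proved in~\cite{KL3} that it is positive whenever $\mu$ has full support. By compactness we obtain:

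\begin{lem}\label{l:full}
Let $\mathcal K$ be a compact set of currents with full support. There is $c>0$ such that $\la T,\mu\ra\ge c|T|$ for all $T\in\overline{cv}(F)$ and all $\mu$ in some neighborhood of $\mathcal K$.
\end{lem}

\section{Patterson-Sullivan currents}

\begin{conv}
We represent a point $y\in CV(F)$ by a marked graph $\Gamma$ with all degrees at least three and with positive edge lengths $L$. The lengths are scaled so that the \emph{volume entropy} equals one.
\end{conv}

We use the following results of~\cite[Proposition~3.13, Corollary~4.4, Proposition~5.3, Theorem~7.2]{KN}. The entropy of $L$ is one if and only if there are numbers $w_e>0$, $e\in E\Gamma$, with
\begin{equation}\label{e:pf}
w_e=\exp(-L(e))\,m_e,\qquad\text{where } m_e:=\sum_{e\to e'}w_{e'} .
\end{equation}
These numbers are unique up to a common factor. We have $\tau(y)=[\mu]$, where
\begin{equation}\label{e:ps}
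\la\gamma,\mu\ra=\exp(-L(\gamma))\,m_{\bar e_1}m_{e_r}\qquad\text{for }\gamma=e_1\dots e_r .
\end{equation}
In particular $\mu$ has full support. The entropy is continuous, and $\tau$ is continuous and injective.

We will also need that $\tau(CV(F))$ is open in $X_k$ and that $\tau^{-1}$ is continuous. Since $CV(F)$ is not compact, this does not follow formally from continuity and injectivity, and we prove it in this section.

Formula~\eqref{e:ps} says that $\mu$ is a stationary measure for the irreducible Markov chain on $E\Gamma$ with transition probabilities $w_{e'}/m_e$ for $e\to e'$. The product of these probabilities around a loop $\gamma$ is $\exp(-L(\gamma))$.

\begin{lem}\label{l:thick}
If all edges of $y$ have length at most $C$, then all loops of $y$ have length at least $\delta=\delta(C,k)>0$.
\end{lem}

\begin{proof}
We have $w_e\ge\exp(-C)w_{e'}$ whenever $e\to e'$. By strong connectivity all ratios $w_e/w_{e'}$ are bounded in terms of $C$ and $k$. Every edge has at least two successors, so the transition probabilities are bounded away from $1$.
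\end{proof}

The next lemma is a weak form of the known inequality between mean distortion and growth rates, see for example~\cite{CT}.

\begin{lem}\label{l:ent}
If $\tau(y)=[\mu]$, then $\sum_e L(e)\la e,\mu\ra\le\log(2k)\,\|\mu\|$, where the sum is over the non-oriented edges of $y$.
\end{lem}

\begin{proof}
Start the chain at some edge and let $g_j$ be the loop traced before the $j$-th return to this edge. By the law of large numbers, $\eta_{g_j}/j$ converges almost surely to a positive multiple of $\mu$. Each possible loop $\gamma$ has probability $\exp(-L(\gamma))$, and each conjugacy class arises from at most $j$ of them. Hence
\[
\mathbb E\Big[\exp(L(g_j))\,(2k)^{-\|\eta_{g_j}\|}\Big]\le j\sum_{g\in F}(2k)^{-|g|}=O(j).
\]
If the lemma failed, the random variable on the left would almost surely grow exponentially in $j$, contrary to Fatou's lemma.
\end{proof}

\begin{prop}\label{p:light}
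Suppose that $y_n$ leaves every compact subset of $CV(F)$, and let $\tau(y_n)=[\mu_n]$ with $\|\mu_n\|=1$. Then there are edges $e_n$ of $y_n$ with $\la e_n,\mu_n\ra\to0$. No accumulation point of $(\mu_n)$ has full support.
\end{prop}

\begin{proof}
Suppose that along a subsequence all edges of $y_n$ have weight at least $\epsilon>0$. By Lemmas~\ref{l:ent} and~\ref{l:thick} the $y_n$ stay in a thick part of $CV(F)$, on which $Out(F)$ acts cocompactly. So we may write $y_n=\phi_ny_n'$, where the $y'_n$ lie in a compact set and the $\phi_n$ are distinct. The currents $\mu_n'=\phi_n^{-1}\mu_n$ represent $\tau(y_n')$ and give weight at least $\epsilon$ to the edges of $y'_n$. By compactness $\|\mu'_n\|$ is bounded below. Now Lemma~\ref{l:full} gives the contradiction
\[
1=\|\mu_n\|=\la T_0\phi_n,\mu_n'\ra\ge c\,|T_0\phi_n|\,\|\mu'_n\|\to\infty .
\]
This proves the first assertion. In the universal cover of $y_n$ give length one to the lifts of $e_n$ and collapse all other edges. The resulting tree $S_n\in\overline{cv}(F)$ satisfies $|S_n|\ge1$ and $\la S_n,\mu_n\ra=\la e_n,\mu_n\ra\to0$. So the second assertion follows from Lemma~\ref{l:full}.
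\end{proof}

\begin{cor}\label{c:open}
The map $\tau$ is a homeomorphism onto an open subset of $X_k$.
\end{cor}

\begin{proof}
If $\tau(y_n)\to\tau(y)$, then the $y_n$ stay in a compact set by Proposition~\ref{p:light}, and so $y_n\to y$ by injectivity. A dense locally compact subspace of a Hausdorff space is open.
\end{proof}

\section{A local maximum in outer space}\label{s:max}

\begin{conv}
In Sections~\ref{s:max}--\ref{s:main} we assume that $k\ge3$.
\end{conv}

\begin{defn}[The function $\rho$]
Let $a_1,\dots,a_{k-1},c$ be a basis of $F$. A cyclically reduced word $u$ in $a_1,\dots,a_{k-1}$ is \emph{admissible} if it involves all these letters and is not a proper power. Given such $u$, put
\[
N(\mu):=\la c,\mu\ra,\qquad Q(\mu):=\sum_{j\ge1}\big(\la c^{-1}u^jc,\mu\ra+\la cu^jc^{-1},\mu\ra\big),
\]
and put $\rho([\mu]):=Q(\mu)/N(\mu)$ when $N(\mu)>0$.
\end{defn}

Any finite sum of terms of this series with $j>J$ is at most $\|\mu\|/J$. This is clear for counting currents, and follows by density for all currents. So $Q$ is continuous. In the same way $Q\le N$.

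\begin{prop}\label{p:max}
There are a basis of $F$, an admissible word $u$, an open set $U\subset CV(F)$ contained in a compact set $K$, a point $y_0\in U$ and numbers $\rho_1<\rho_0<1$ such that
\[
\rho(\tau(y_0))=\rho_0,\qquad \rho\circ\tau\le\rho_0\ \text{ on }K,\qquad \rho\circ\tau\le\rho_1\ \text{ on }K-U .
\]
\end{prop}

\begin{proof}
{\bf Step 1: the graph and the word.} Let $\Delta$ be a connected trivalent graph of rank $k-1\ge2$. Its line graph is strongly connected, with all in-degrees and out-degrees equal to two. An Eulerian circuit in it gives a loop in $\Delta$ crossing each oriented edge twice. Write this loop as $\gamma_1\gamma_2$, where the closed paths $\gamma_1\ne\gamma_2$ begin with the same edge. The loop $\omega=\gamma_1^m\gamma_2^m$ crosses each non-oriented edge $n:=4m$ times. It is not a proper power, as one sees by cutting it at the occurrences of that first edge. We will take $n$ large. The constants in $O(\cdot)$ depend only on $k$.

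Subdivide two distinct edges of $\Delta$ by \emph{new} vertices $v_0,v_1$, and call the other vertices \emph{old}. Adding an edge $f$ from $v_0$ to $v_1$ gives a trivalent graph $\Gamma$ of rank $k$. After a cyclic permutation $\omega=\alpha\beta$, where $\alpha$ runs from $v_0$ to $v_1$. Identify $F$ with $\pi_1(\Gamma,v_0)$. Let $a_1,\dots,a_{k-1}$ be the basis of $\pi_1(\Delta,v_0)$ given by a maximal tree, and put $c=f\beta$ and $u=\alpha\beta$. Then $u$ is admissible.

For counting currents, and hence for all currents, the words $c$, $c^{-1}u^jc$ and $cu^jc^{-1}$ have the same weights as the paths $f$, $\bar f(\alpha\beta)^jf$ and $f(\beta\alpha)^j\bar f$. Let $\Sigma$ be the set of metrics of entropy one on $\Gamma$. Since $\Gamma$ is trivalent, $\Sigma$ is open in $CV(F)$. For $L\in\Sigma$ put
\[
E(L):=L(f)+L(\omega),\qquad \sigma(L):=\log(m_f/m_{\bar f}).
\]
Summing a geometric series, we get from~\eqref{e:ps}
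\begin{equation}\label{e:rho}
\rho(\tau(L))=\frac{2\exp(-E(L))\cosh\sigma(L)}{1-\exp(-L(\omega))}.
\end{equation}

{\bf Step 2: the minimum of $E$.} Put $\lambda_e=\log(m_{\bar e}/w_e)$. By~\eqref{e:pf} we have $2L(e)=\lambda_e+\lambda_{\bar e}$. Let $w_1,w_2,w_3$ be the values of $w$ on the three edges leaving a vertex $v$. Then $\lambda_1=\log\frac{w_2+w_3}{w_1}$, and similarly for $\lambda_2,\lambda_3$. At a new vertex we let the third edge be $f$ or $\bar f$. Thus $2E=\sum_vE_v$, where $E_v=n(\lambda_1+\lambda_2+\lambda_3)$ if $v$ is old and $E_v=n(\lambda_1+\lambda_2)+\lambda_3$ if $v$ is new. Write
\[
\delta_{ij}:=\log\frac{w_i+w_j}{2\sqrt{w_iw_j}}=\log\cosh\Big(\frac12\log\frac{w_i}{w_j}\Big)\ge0 .
\]
At an old vertex
\begin{equation}\label{e:old}
E_v=n\log8+n(\delta_{12}+\delta_{23}+\delta_{13}).
\end{equation}
At a new vertex put $t=w_3/\sqrt{w_1w_2}$. Since $(w_1+w_3)(w_2+w_3)\ge(\sqrt{w_1w_2}+w_3)^2$,
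\begin{equation}\label{e:new}
E_v\ge\chi(t)+\delta_{12},\qquad\text{where }\chi(t):=2n\log(1+t)+\log(2/t),
\end{equation}
with equality if $w_1=w_2$. The function $\chi$ has its minimum at $t=1/(2n-1)$.

All the $E_v$ can be minimized simultaneously. Take $w_1=w_2=w_3=\sqrt n$ at the old vertices and $w_1=w_2=1/w_3=\sqrt{2n-1}$ at the new ones. Then $w_em_{\bar e}$ equals $2$ for $e=f,\bar f$ and equals $2n$ for all other $e$. Hence $L_0(e):=\log(m_e/w_e)$ satisfies $L_0(e)=L_0(\bar e)$. These lengths are positive because all $\lambda_e$ are positive. By~\eqref{e:pf} we have $L_0\in\Sigma$. Put $E_0=E(L_0)$ and
\[
K:=\{L\in\Sigma: E(L)\le E_0+1/n\},\qquad U:=\{L\in\Sigma:E(L)<E_0+1/n\}.
\]

{\bf Step 3: $K$ is compact.} On $K$ each $E_v$ exceeds its minimum by at most $2/n$. By~\eqref{e:old}, at old vertices $w_i/w_j=1+O(1/n)$. By~\eqref{e:new}, at new vertices $\delta_{12}\le2/n$, so that $w_1/w_2=1+O(n^{-1/2})$. For $t\ge2/n$ we have $t\chi'(t)\ge1$, and therefore $\chi(t)\ge\min\chi+\log(nt/2)$. Hence $t=O(1/n)$ on $K$.

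It follows that $\lambda_i=\log2+O(1/n)$ at old vertices, while at new vertices $\lambda_1,\lambda_2=O(n^{-1/2})$ and $\lambda_3\ge\log(2/t)\ge\log n-O(1)$. Every edge other than $f$ has an old endpoint. So for large $n$ all edge lengths are at least $1/4$ on $K$. They are bounded above because $E$ is. Therefore $K$ is compact, and $L(\omega)\ge n/4$ on $K$.

{\bf Step 4: comparing $\rho$ with $E$.} Let $L\in K$, and consider the edge weights $\la e,\mu\ra=w_em_{\bar e}=w_{\bar e}m_e$. At an old vertex the three weights agree up to a factor $1+O(1/n)$. At a new vertex the weights $w_1(w_2+w_3)$ and $w_2(w_1+w_3)$, as well as the number
\[
(w_1+w_2)^2/4=w_1w_2\exp(2\delta_{12}),
\]
are all equal to $w_1w_2(1+O(1/n))$. The sum $w_1+w_2$ equals $m_f$ at $v_1$ and $m_{\bar f}$ at $v_0$. Since $\Delta$ is connected, we get $\sigma(L)=O(1/n)$. Now~\eqref{e:rho} gives
\[
\rho(\tau(L))=2\exp(-E(L))\,\big(1+O(n^{-2})\big)\qquad\text{on }K .
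\]
On $K-U$ we have $E=E_0+1/n$. So for large $n$ the maximum $\rho_1$ of $\rho\circ\tau$ on $K-U$ is smaller than $\rho(\tau(L_0))$. The maximum $\rho_0$ on $K$ is then attained in $U$, and $\rho_0<1$ because $E\ge n/4$.
\end{proof}

\section{Limits of automorphisms}\label{s:aut}

\begin{conv}
From now until the end of Section~\ref{s:main} we fix the data given by Proposition~\ref{p:max}, and we write $a=a_1$. We denote by $\mathcal C$ the closure in $Curr(F)\times Curr(F)$ of the set of pairs of currents carried by a common proper free factor.
\end{conv}

The set $\mathcal C$ is preserved by exchanging the coordinates and by rescaling either of them.

\begin{lem}\label{l:twist}
Let $p,q$ be positive integers. Let $\psi_n$ be the automorphism that fixes every $a_i$ and sends $c$ to $u^{qn}a^{pn}c\,u^{qn}$. Then, uniformly on $\{\|\mu\|=1\}$,
\[
\frac1n\psi_n\mu\longrightarrow \Psi(\mu):=pN(\mu)\,\eta_a+2q\big(N(\mu)-Q(\mu)\big)\,\eta_u .
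\]
\end{lem}

\begin{proof}
Fix a reduced word $x$. We show that
\begin{equation}\label{e:tw}
\la x,\psi_n\mu\ra=n\la x,\Psi(\mu)\ra+O(\|\mu\|),
\end{equation}
with constants depending only on $x,u,p,q$. By continuity we may assume that $\mu=\eta_g$. The claim is clear if the cyclic word $g$ does not involve $c$. Otherwise write it as $c^{\epsilon_1}g_1\cdots c^{\epsilon_r}g_r$, where $\epsilon_i=\pm1$ and the $g_i$ do not involve $c$. Then $r=N(\mu)$ and $\sum(1+|g_i|)=\|\mu\|$. The automorphism $\psi_n$ replaces the gap $g_i$ by
\[
u^{qn}g_iu^{qn}a^{pn},\quad a^{-pn}u^{-qn}g_iu^{-qn},\quad u^{qn}g_iu^{-qn},\quad a^{-pn}u^{-qn}g_iu^{qn}a^{pn},
\]
according as $(\epsilon_i,\epsilon_{i+1})$ is $(1,1)$, $(-1,-1)$, $(1,-1)$ or $(-1,1)$. In the last two cases the new gap is conjugate to $g_i\ne1$. So no letter $c^{\pm1}$ cancels.

Call the gap \emph{exceptional} if $\epsilon_i=-\epsilon_{i+1}$ and $g_i$ is a power of $u$. There are $Q(\mu)$ exceptional gaps, and in each of them the two blocks $u^{\pm qn}$ disappear. In any other gap, at most $|g_i|+|u|$ letters of either block cancel in the product $u^{\pm qn}g_iu^{\pm qn}$. This is clear if $g_i$ is a power of $u$. If it is not, then the axes of $u$ and $g_iug_i^{-1}$ in the Cayley tree overlap in fewer than $|u|$ edges, because $u$ is not a proper power. Finally, $u$ involves $a_2$, so fewer than $|u|$ letters cancel where a power of $u$ meets a power of $a$.

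If $n>|g_i|+3$ these cancellations do not interfere with each other. If $n\le|g_i|+3$ the whole new gap has length $O(1+|g_i|)$ before reduction. In both cases the reduced gap consists of its remaining blocks, each shortened by $O(1+|g_i|)$ letters, and of $O(1+|g_i|)$ further letters. In total there remain $N(\mu)$ blocks $a^{\pm pn}$ and $2(N(\mu)-Q(\mu))$ blocks $u^{\pm qn}$. Counting the occurrences of $x^{\pm1}$ gives~\eqref{e:tw}.
\end{proof}

\begin{lem}\label{l:pair}
If $(\zeta_0,\zeta_1)\in\mathcal C$ and $\zeta_0,\zeta_1\ne0$, then $([\zeta_0],[\zeta_1])$ lies in the closure of the $Out(F)$-orbit of $([\eta_a],[\eta_u])$.
\end{lem}

\begin{proof}
Let $A$ be the subgroup generated by $a_2,\dots,a_{k-1},c$. Every proper free factor can be moved into $A$ by an automorphism. So by density it suffices to treat the pairs $(\eta_g,\eta_h)$ with $g,h\in A-\{1\}$.

Up to conjugacy $u=a^{j_1}s_1\cdots a^{j_r}s_r$, where $r\ge1$, $j_i\ne0$ and $s_i\in A-\{1\}$. Since $A$ is nonabelian, we can replace $h$ by a conjugate in $A$ that commutes with no $s_i$. Let $\theta_{m,n}$ fix $A$ and send $a$ to $h^nag^mh^{-n}$. Then $\theta_{m,n}(u)$ is conjugate to $\prod_i(ag^m)^{j_i}h^{-n}s_ih^n$. For fixed $m$ the cancellation in this cyclic product is bounded in terms of $m,g,h,u$, once the powers of $h$ are written in reduced form. Hence $\theta_{m,n}[\eta_u]\to[\eta_h]$ as $n\to\infty$. On the other hand $\theta_{m,n}[\eta_a]=[\eta_{ag^m}]$ does not depend on $n$, and tends to $[\eta_g]$ as $m\to\infty$.
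\end{proof}

\begin{prop}\label{p:flat}
Let $(\zeta_0,\zeta_1)\in\mathcal C$ with $\zeta_0,\zeta_1\ne0$. There are $\phi_j\in Out(F)$ such that, uniformly in $y\in K$,
\[
\tau(\phi_jy)\longrightarrow[\zeta_0+s(y)\zeta_1],\qquad\text{where }s(y):=\frac{1-\rho(\tau(y))}{1-\rho_0}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:pair} there are $\theta_j\in Out(F)$ and positive rational numbers $\kappa_j,\kappa'_j$ with $\kappa_j\theta_j\eta_a\to\zeta_0$ and $\kappa_j'\theta_j\eta_u\to\zeta_1/(1-\rho_0)$. For a fixed $j$ apply Lemma~\ref{l:twist} with $2q/p=\kappa_j'/\kappa_j$. The function $N(\mu)/\|\mu\|$ has a positive minimum on $\tau(K)$. So, uniformly on $K$,
\[
\theta_j\psi_n\tau(y)\longrightarrow\big[\kappa_j\theta_j\eta_a+(1-\rho(\tau(y)))\,\kappa'_j\theta_j\eta_u\big]\qquad\text{as }n\to\infty .
\]
Take $\phi_j=\theta_j\psi_n$ with $n=n(j)$ sufficiently large, and use the equivariance of $\tau$.
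\end{proof}

\section{Approximation of boundary currents}\label{s:app}

\begin{defn}[Split points]
A point of $\PC$ is \emph{split} if it has the form $[\zeta_0+\zeta_1]$, where $(\zeta_0,\zeta_1)\in\mathcal C$ and $\zeta_0,\zeta_1$ are linearly independent.
\end{defn}

For example, every non-ergodic current carried by a proper free factor is split. These examples suffice to show that $X_k$ is neither contractible nor locally connected. The following statement, which is the goal of this section, lets us treat the entire boundary.

\begin{prop}\label{p:split}
Every non-ergodic point of $\partial X_k$ is split, and every point of $\partial X_k$ is a limit of split points.
\end{prop}

Fix $[\nu]\in\partial X_k$ with $\|\nu\|=1$. Consider a marked graph $G$ with a marking-preserving map to the rose that sends edges to edges. Paths in $G$ are then labelled by words. A path is \emph{legal} if its label is reduced, and a loop is legal if its label is cyclically reduced. We call $G$ a \emph{carrier} of a current $\zeta$ if all paths of positive $\zeta$-weight are legal. In that case the lines in the support of $\zeta$ map isomorphically from $\widetilde G$ to the Cayley tree. Hence for every reduced word $x$
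\begin{equation}\label{e:car}
\la x,\zeta\ra=\sum_{\gamma\text{ labelled by }x}\la\gamma,\zeta\ra .
\end{equation}

\begin{lem}\label{l:unfold}
Either some marked graph has an edge of $\nu$-weight zero, or $\nu$ has carriers with arbitrarily many edges.
\end{lem}

\begin{proof}
Assume that the first alternative fails. The rose is a carrier, so it suffices to turn any carrier $G$ into one with more edges. For a vertex $v$ of $G$ let $W_v$ be the Whitehead graph: its vertices are the edges leaving $v$, and $e,e'$ are adjacent if $\la\bar ee',\nu\ra>0$. It is connected, since otherwise we could blow up $v$ to an edge of weight zero.

We claim that some $W_v$ has a cut vertex. Suppose not, and let $\epsilon$ be the least positive $\nu$-weight of a two-edge path in $G$. Write $\nu=\lim\mu_n$, with $\mu_n$ and $e_n$ as in Proposition~\ref{p:light}. A lift of $e_n$ divides $\partial F$ into nonempty clopen sets $V,V'$ with $\mu_n(V\times V')=\la e_n,\mu_n\ra$. Say that an oriented edge of $\widetilde G$ has \emph{type} $V$ or $V'$ if all ends beyond it lie in that set. Take a minimal finite subtree $Y\subset\widetilde G$ such that all edges leaving $Y$ have a type, and a vertex $v$ of degree at most one in $Y$. Both types occur among the edges leaving $Y$ at $v$: this is clear if $Y=\{v\}$, and follows from minimality otherwise. These edges include all the edges at $v$ except at most one. So they span a connected subgraph of the Whitehead graph, and two of them of different types are adjacent. Thus $V\times V'$ contains all lines through some two-edge path of $\nu$-weight at least $\epsilon$. This gives $\la e_n,\mu_n\ra\ge\epsilon/2$ for large $n$, a contradiction.

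Let $e$ be a cut vertex of $W_v$. Divide the other edges leaving $v$ into nonempty sets $D_1,D_2$ with no adjacency between them. Replace $v$ by vertices $v_1,v_2$, with the edges of $D_i$ leaving $v_i$. Replace $e$ by two copies which leave $v_1$ and $v_2$ and have the same terminus. (If $\bar e\in D_i$, this terminus is $v_i$.) Folding the two copies together is a homotopy equivalence onto $G$. Every line in the support of $\nu$ lifts to the new graph, which is therefore a carrier.
\end{proof}

A family of elements of $F$ is \emph{separable} if there is a decomposition $F=A*B$, with $A,B\ne1$, such that each element is conjugate into $A$ or $B$. Loops in a marked graph that all avoid some edge form a separable family.

\begin{lem}\label{l:sep}
Let $\zeta_1,\dots,\zeta_r$ be distinct ergodic currents of norm one whose supports lie in the support of $\nu$. Then there are separable families $g_{1,n},\dots,g_{r,n}$ such that $[\eta_{g_{i,n}}]\to[\zeta_i]$ for each $i$.
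\end{lem}

\begin{proof}
If some marked graph has an edge of $\nu$-weight zero, then each $\zeta_i$ is carried by the fundamental group of a component of the complement of that edge, and we are done. Otherwise let $G_n$ be carriers of $\nu$ with the number of edges tending to infinity. They are also carriers of each $\zeta_i$. We pass to subsequences freely, so that all bounded combinatorial data are independent of $n$.

The vertices of degree at least three cut $G_n$ into at most $3k-3$ arcs, which we call \emph{branches}. We may assume that $G_n$ is a fixed topological graph, and that each branch either has a fixed label or has length tending to infinity. Let $\ell_n\to\infty$ be the greatest length of a branch. We may also assume that each branch either has length $o(\ell_n)$ or is \emph{dominant}, that is, has length comparable to $\ell_n$. Let $H_n$ be the complement of the interiors of the dominant branches. It has $o(\ell_n)$ edges.

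{\bf Step 1.} \emph{For each $\zeta=\zeta_i$ there are loops $g_{i,n}$ in $G_n$ with $[\eta_{g_{i,n}}]\to[\zeta]$ which either lie in $H_n$, or are legal and cross each oriented branch at most once.}

By~\eqref{e:car} the $\zeta$-weights of the edges of $G_n$ add up to $1$. So the branches of unbounded length have weights tending to zero. Let $G^0\subset H_n$ be the union of the other branches, a fixed labelled graph. We may assume that the weight of each path in $G^0$ converges. The limits satisfy~\eqref{e:kir} within $G^0$. They define a current $\zeta'$ supported on legal lines of $G^0$, and $\zeta'\le\zeta$ by~\eqref{e:car}. If $\zeta'\ne0$, then by ergodicity $\zeta$ is carried by the fundamental group of a component of $G^0$, and we can take the loops there.

If $\zeta'=0$, then the weights of all branches tend to zero. The weights of the pairs of consecutive branches form a circulation on a directed graph whose vertices are the oriented branches. Decompose it into simple cycles. We get a current $\zeta^{(n)}$ with the same branch weights as $\zeta$, which is a positive combination of boundedly many counting currents of legal loops, each crossing every oriented branch at most once. Compare~\eqref{e:car} for $\zeta$ and $\zeta^{(n)}$. Paths contained in a branch contribute equally. For a fixed word $x$, the other paths contribute at most a constant times the sum of the branch weights. Hence $\zeta^{(n)}\to\zeta$. We may assume that each summand of $\zeta^{(n)}$ converges. One of the limits is nonzero, and by ergodicity it is a multiple of $\zeta$. This completes Step~1.

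{\bf Step 2.} Say that reduced words $x_n$ with $|x_n|\to\infty$ are \emph{generic} for $\zeta_i$ if, for every word $x$, the frequency of $x^{\pm1}$ in $x_n$ tends to $\la x,\zeta_i\ra$. For cyclically reduced words this means that $[\eta_{x_n}]\to[\zeta_i]$. We drop the index $n$ from $g_{i,n}$. If $g_i$ crosses a dominant branch, then it is legal and has length comparable to $\ell_n$, and the following holds.
\begin{itemize}
\item[$(*)$] Let $x_n$ be reduced words of length comparable to $\ell_n$, each made of boundedly many subwords of the label of $g_i^{\pm1}$ and of $o(\ell_n)$ further letters. Then the $x_n$ are generic for $\zeta_i$.
\end{itemize}
Indeed, any limit of their frequencies is a current of norm one bounded above by a multiple of $\zeta_i$.

In particular, a dominant branch is crossed by at most one of the loops $g_i$. We now make the family separable by changing at most one loop, without changing its limit. In each case below we assume that the earlier ones do not apply.

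{\bf Case 1.} \emph{Some dominant branch is not crossed.} Then the family is separable.

{\bf Case 2.} \emph{Some dominant branch $d$ is crossed exactly once, by $g_i$.} Then $d$ is non-separating, and $F$ is the free product of $\pi_1(G_n-d)$ and a cyclic group generated by a conjugate of $g_i$. The family is separable.

{\bf Case 3.} \emph{Some $g_i$ crosses two distinct dominant branches $d,d'$.} It crosses each of them once in each direction. With suitable orientations it has one of the forms
\[
d\,\alpha\,d'\,\beta\,\bar d\,\gamma\,\bar d'\,\delta,\qquad d\,\alpha\,d'\,\beta\,\bar d'\,\gamma\,\bar d\,\delta,
\]
where the paths $\alpha,\beta,\gamma,\delta$ avoid $d$ and $d'$. Replace $g_i$ by $d\alpha d'\bar\gamma$ in the first case, and by $(d\alpha d')\,\beta\,(\bar d'\bar\alpha\bar d)\,\delta$ in the second. The new loop takes only turns taken by $g_i$, so it is legal. It is generic for $\zeta_i$ by $(*)$. In the first case it crosses $d$ once, and we conclude as in Case~2. In the second case, slide the terminal end of $d$ along $\alpha d'$. In the resulting marked graph no loop of the family crosses $d'$.

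{\bf Case 4.} \emph{Distinct dominant branches are crossed by distinct loops.} By $(*)$, a common subword of the labels of two distinct dominant branches, read in either direction, has length $o(\ell_n)$. Fold each component of $H_n$ completely, to get a graph $\widehat H_n$ immersed in the rose. For each oriented dominant branch, take the longest prefix of its label that can be read in $\widehat H_n$ from the image of its origin. We claim that along a subsequence one of these prefixes has length comparable to $\ell_n$.

Otherwise, fold all the prefixes into $\widehat H_n$. What remains of the dominant branches are arcs of length comparable to $\ell_n$. The only possible folds are now between ends of these arcs that leave the same vertex. Ends of distinct arcs agree for $o(\ell_n)$ letters. The two ends of one arc agree for less than half its length, since its label is reduced. So identifying these common initial segments yields a connected graph which is immersed in the rose and has more than $k$ edges for large $n$. But a connected immersed graph whose fundamental group maps onto $F$ is the rose itself. This proves the claim.

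We thus have a reduced path in $\widehat H_n$, of length comparable to $\ell_n$, whose label is a subword of the label of a dominant branch $d$. Let $g_i$ be the loop crossing $d$. After deleting $o(\ell_n)$ edges at its ends, the path lies in the core of a component of $\widehat H_n$. This core is a circle or has a strongly connected line graph. So the path extends to a cyclically reduced loop by adding $o(\ell_n)$ edges. This loop is generic for $\zeta_i$ by $(*)$, and its conjugacy class is represented in $H_n$. Replacing $g_i$ by it, we are in Case~1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
Suppose first that $\nu$ is ergodic. By Lemma~\ref{l:sep}, $[\nu]$ is a limit of points $[\eta_g]$ with $g$ in a proper free factor, which we may take of rank $k-1\ge2$. Each $[\eta_g]$ is a limit of split points $[\eta_g+\epsilon\eta_h]$ with $h$ in the same factor.

Now let $\nu=\nu'+\nu''$ with $\nu',\nu''$ linearly independent. By the Krein-Milman theorem, $\nu'$ and $\nu''$ are limits of positive combinations of ergodic currents supported in the support of $\nu$. So Lemma~\ref{l:sep} gives nontrivial decompositions $F=A_n*B_n$, currents $\alpha_n',\alpha''_n$ carried by $A_n$ and currents $\beta'_n,\beta''_n$ carried by $B_n$, with
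\[
\alpha'_n+\beta_n'\to\nu',\qquad\alpha''_n+\beta_n''\to\nu''.
\]
We may assume that $A_n$ has rank at least two and that the four sequences have limits $\alpha',\alpha'',\beta',\beta''$. Put $\alpha=\alpha'+\alpha''$ and $\beta=\beta'+\beta''$, so that $\nu=\alpha+\beta$.

The pairs $(\alpha',\alpha'')$ and $(\beta',\beta'')$ lie in $\mathcal C$. So does $(\alpha,\beta)$. To see this, let $g\in A_n$ and $h\in B_n$ be nontrivial, and choose a basis element $x$ of $A_n$ that does not commute with $g$. The element $g^jxg^{-j}$ and $B_n$ generate a proper free factor of $F$. It contains $h$ and $g^jxg^{-j}h$, and the projective counting currents of the latter elements tend to $[\eta_g]$. Hence $(\eta_g,\eta_h)\in\mathcal C$, and $(\alpha,\beta)\in\mathcal C$ by density.

If $\alpha,\beta$ are linearly independent, then $[\nu]$ is split. Otherwise both are multiples of $\nu$. Since $\nu'$ is not a multiple of $\nu$, one of $\alpha',\beta'$ is not either, say $\alpha'$. Then $\alpha',\alpha''$ are linearly independent and $[\nu]=[\alpha'+\alpha'']$ is split.
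\end{proof}

\section{Proof of the main result}\label{s:main}

Let $\xi=[\zeta_0+\zeta_1]$ be a split point. It divides the segment from $[\zeta_0]$ to $[\zeta_1]$ into closed arcs $I_0\ni[\zeta_0]$ and $I_1\ni[\zeta_1]$ with $I_0\cap I_1=\{\xi\}$.

\begin{lem}\label{l:finger}
We have $\xi\in\partial X_k$. Let $i\in\{0,1\}$. For every sufficiently small open neighborhood $B$ of $\xi$ in $X_k$ there are sets $P_j\subset B$ and points $x_j\in P_j$ such that:
\begin{enumerate}
\item each $P_j$ is open and closed in $B$, and $\xi\notin P_j$;
\item $x_j\to\xi$;
\item every accumulation point of a sequence $p_j\in P_j$ lies in $I_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry let $i=1$. Take $\phi_j$ and $s$ from Proposition~\ref{p:flat}. By Proposition~\ref{p:max} we have $s(y_0)=1$, $s\ge1$ on $K$, and $s\ge\frac{1-\rho_1}{1-\rho_0}>1$ on $K-U$. Thus $x_j:=\tau(\phi_jy_0)$ tends to $\xi$, and $\xi\in X_k$.

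Suppose that $\xi\in\tau(CV(F))$. By Corollary~\ref{c:open} and the proper discontinuity of the action on $CV(F)$, the sequence $\phi_j$ is constant along a subsequence. Since $\tau$ is injective, the continuous real function $s$ is then injective on $U$. This is impossible, as $U$ is a manifold of dimension $3k-4>1$. So $\xi\in\partial X_k$.

If $B$ is small enough, then it misses $\tau(\phi_j(K-U))$ for all large $j$. For these $j$ put
\[
P_j:=B\cap\tau(\phi_jU)=B\cap\tau(\phi_jK).
\]
This set is open by Corollary~\ref{c:open}, and it is closed in $B$ since $K$ is compact. It misses $\partial X_k$, and it contains $x_j$ for large $j$. Property (3) holds because $s\ge1$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{p:split} and Lemma~\ref{l:finger}, the split points are exactly the non-ergodic points of $\partial X_k$, and they are dense in $\partial X_k$.

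(1) Let $H_t:X_k\to X_k$ be a homotopy with $H_0$ the identity. Suppose that it moves a split point $\xi$. Choose $B$ as in Lemma~\ref{l:finger}, small enough for both values of $i$. There is $t_1$ such that $H_{t_1}(\xi)\ne\xi$ and $H_t(\xi)\in B$ for all $t\le t_1$. Fix $i$. For large $j$ the path $H_t(x_j)$, $0\le t\le t_1$, stays in $B$. Since $P_j$ is open and closed in $B$, the path stays in $P_j$. Therefore
\[
H_{t_1}(\xi)=\lim_{j\to\infty}H_{t_1}(x_j)\in I_i .
\]
This holds for $i=0$ and for $i=1$, so $H_{t_1}(\xi)=\xi$, a contradiction. Thus every $H_t$ fixes all split points, and by density it fixes $\partial X_k$. Since $\partial X_k$ has more than one point, $X_k$ is not contractible.

Conversely, by Corollary~\ref{c:open} a point of $\tau(CV(F))$ has a closed neighborhood in $X_k$ which is a cone, with that point as apex, over a nonempty finite polyhedron. By the homotopy extension property, the apex can be moved by a homotopy supported in this cone.

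(2) Let $\xi$ be split. A connected neighborhood of $\xi$ contained in $B$ would contain some $x_j$. It would then lie in $P_j$, which is impossible as $\xi\notin P_j$.

(3) Let $f:X_k\to Y$ and $g:Y\to X_k$ be continuous, and let $H_t$ be a homotopy from the identity to $gf$. By (1), every $H_t$ fixes $\partial X_k$. Hence $f$ embeds $\partial X_k$ in $Y$. Counting currents of elements of a rank-two free factor span simplices of all dimensions in $\partial X_k$. So $Y$ cannot be a finite-dimensional metrizable space.

Suppose that $Y$ is locally connected. Take a split point $\xi$, with $B,P_j,x_j$ as in Lemma~\ref{l:finger}, and a connected neighborhood $V$ of $f(\xi)$ such that $g(V)\subset B$. For large $j$ the whole path $H_t(x_j)$ stays in $B$, so $gf(x_j)\in P_j$. Also $f(x_j)\in V$ for large $j$. Thus the connected set $g(V)\subset B$ meets $P_j$ and contains $\xi\notin P_j$, a contradiction. The last assertion follows, since CW-complexes are locally connected.
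\end{proof}

\section{The case of rank two}\label{s:two}

In this section $F=F(a,b)$. Primitive conjugacy classes up to inversion correspond to rational slopes in $\mathbb RP^1$, and bases correspond to edges of the Farey tessellation. By~\cite{CV}, the theta graphs and the roses form a copy of the open disc $\mathbb H^2$ in $CV(F)$, tiled by the Farey triangles. An ideal vertex of a triangle is approached when the circle of that slope becomes short relative to the volume. Along each Farey edge there is also a \emph{fin}, consisting of the barbell graphs with the corresponding two circles. By a \emph{cell} we mean a triangle or a fin together with its sides in $CV(F)$. Thus a cell has three or two slopes. Only finitely many cells have two slopes more than a given distance apart.

Identify $F$ with the fundamental group of a hyperbolic torus with one geodesic boundary component. We use standard facts on laminations, see~\cite{PH}. Measured geodesic laminations in the interior of the surface are currents, and their projective classes form an embedded circle $\{\Lambda_s:s\in\mathbb RP^1\}$ in $\PC$. If $g$ is primitive of slope $s$, then $\Lambda_s=[\eta_g]$. Laminations of distinct slopes cross.

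\begin{lem}\label{l:cells}
Suppose that the points $y_n$ lie in pairwise distinct cells whose slopes converge to $s$. Then $\tau(y_n)\to\Lambda_s$.
\end{lem}

\begin{proof}
Take $\mu_n$ and $e_n$ as in Proposition~\ref{p:light}. We may assume that $\mu_n\to\mu$. Choose a maximal tree of $y_n$, avoiding $e_n$ unless $e_n$ is the bridge of a barbell. It gives a basis $u_n,v_n$ with slopes tending to $s$. If a cyclic word $g$ in $u_n,v_n$ involves both letters, then it has at most $2\la e_n,\eta_g\ra$ syllables.

Since $u_n,v_n$ generate $F$, their axes in the Cayley tree meet. After a conjugation both are cyclically reduced in $a,b$. The reduced cyclic form of $g$ in $a,b$ is then a concatenation of at most $2\la e_n,\eta_g\ra$ subwords of powers of $u_n$ and $v_n$. So if a word $x$ occurs in no such power, then $\la x,\eta_g\ra\le2|x|\la e_n,\eta_g\ra$ for all $g\ne1$. By density the same inequality holds for $\mu_n$. Hence every word of positive $\mu$-weight occurs in a power of $u_n$ or of $v_n$ for all large $n$.

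Pass to a subsequence along which the simple closed geodesics $u_n$ and $v_n$ have Hausdorff limits. By the above, $\mu$ is supported on the union of the two limits. Each limit is a geodesic lamination, lies in the interior by the collar lemma, and contains the support of $\Lambda_s$. A nonzero current supported on it is a measured lamination that does not cross $\Lambda_s$, and so represents $\Lambda_s$. Thus $[\mu]=\Lambda_s$.
\end{proof}

\begin{lem}\label{l:fin}
The closure of the image of the fin with circles $u,v$ is a closed disc, obtained by adding the segment from $[\eta_u]$ to $[\eta_v]$. Its boundary circle consists of this segment and the image of the Farey edge.
\end{lem}

\begin{proof}
By equivariance let $u=a$ and $v=b$. Put $p=\exp(-L(a))$ and $q=\exp(-L(b))$, and let $d\ge0$ be the length of the bridge. The system~\eqref{e:pf} has a positive solution exactly when $(1-p)(1-q)=4pq\exp(-2d)$. So the cell is parameterized by the pairs $(p,q)\in(0,1)^2$ with $(1-p)(1-q)\le4pq$, and equality gives the Farey edge.

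For a current $\mu$ of norm one put
\[
t=\la a,\mu\ra,\qquad r=\la a,\mu\ra-\la a^2,\mu\ra=\la b,\mu\ra-\la b^2,\mu\ra .
\]
The last equality holds because $a$-syllables and $b$-syllables alternate. On the image of the cell, \eqref{e:ps} gives $p=1-r/t$ and $q=1-r/(1-t)$. It follows that $(t,r)$ maps the cell homeomorphically onto the region
\[
0<t<1,\qquad 0<r\le\tfrac23\Big(1-\sqrt{1-3t(1-t)}\Big).
\]
If $r=0$, then $\mu=t\eta_a+(1-t)\eta_b$. Therefore $(t,r)$ is a continuous bijection from the closure of the image of the cell onto the closure of this region.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Extend $\tau$ from $\mathbb H^2$ to the closed disc by $s\mapsto\Lambda_s$. This map is injective, since laminations do not have full support. To see that it is continuous, let $y_n\in\mathbb H^2$ tend to $s$. After passing to a subsequence, either Lemma~\ref{l:cells} applies, or the $y_n$ lie in one triangle with ideal vertex $s$. In the latter case Lemma~\ref{l:thick} shows that the edge outside the circle of slope $s$ has length tending to infinity. By Lemma~\ref{l:ent} its normalized weight tends to zero, so again $\tau(y_n)\to\Lambda_s$. Thus the closure $D$ of $\tau(\mathbb H^2)$ is a closed disc.

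Let $D_1,D_2,\dots$ be the discs given by Lemma~\ref{l:fin}. An interior point of the segment from $[\eta_u]$ to $[\eta_v]$ is supported on two crossing closed geodesics. So it does not lie in $D$, and it determines the fin. Hence $D_i\cap D$ is a closed arc in the boundary of $D_i$, and the sets $D_i-D$ are pairwise disjoint. By Lemma~\ref{l:cells} the diameters of the $D_i$ tend to zero. Therefore $D\cup\bigcup_iD_i$ is closed and equals $X_2$. It has dimension two by the countable closed sum theorem.

Choose a strong deformation retraction of each $D_i$ onto $D_i\cap D$. Since the diameters tend to zero, those with $i>n$ combine to a deformation retraction of $X_2$ onto the polyhedron $D\cup D_1\cup\dots\cup D_n$. Taking $n=0$ shows that $X_2$ is contractible. As $n\to\infty$, the tracks of these deformations become uniformly small. By a theorem of Hanner~\cite{Ha}, a compact metric space is an absolute neighborhood retract if for every $\epsilon>0$ its identity map is $\epsilon$-homotopic to a map that factors through a polyhedron. So $X_2$ is a contractible absolute neighborhood retract, that is, an absolute retract.
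\end{proof}

\end{document}
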